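\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{stheorem}{Theorem}[section]
\newtheorem{scorollary}[stheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\dbcoh}[1]{\op{D}^{\mathrm b}(\op{coh}#1)}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Gr}{\op{Gr}}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\Pg}{\op{Perf}^{\gm}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
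\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}

\title[Exceptional collections on quiver Grassmannians]{Exceptional Collections on Quiver Grassmannians via Landau-Ginzburg Wall-Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all quiver Grassmannians of rigid, and of general, representations of Dynkin and Euclidean quivers have full exceptional collections. The collections are obtained by running a minimal model program on a Landau-Ginzburg model. For general representations, their existence characterizes these quivers.
\end{abstract}
\maketitle

\section{Introduction}

A long-standing question about derived categories is whether a smooth projective variety with a cell decomposition has a full exceptional collection. The answer is positive for Grassmannians \cite{Kap}, for toric varieties \cite{Kaw} and for rational homogeneous varieties \cite{SvdK}. No general procedure is known for turning cells into exceptional objects.

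Quiver Grassmannians are a natural test case. Given a representation $M$ of an acyclic quiver $Q$ and a dimension vector $e$, the scheme $\Gr_e(M)$ parametrizes the subrepresentations of $M$ of dimension $e$. Every projective variety arises in this way \cite{Rei}, so some condition on $M$ is needed. If $M$ is rigid, then $\Gr_e(M)$ is smooth \cite{CR}; these are the varieties whose Euler characteristics are the coefficients of cluster monomials \cite{CC, CK}. Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} showed that their cohomology is algebraic, and that they have cell decompositions when $Q$ is Dynkin or Euclidean.

In this paper, we answer the question for these cellular varieties. If $Q$ is Dynkin or Euclidean and $M$ is rigid, or general of its dimension, then every $\Gr_e(M)$ has a full exceptional collection (Theorem \ref{thm: main}). Every other connected quiver has a general representation with a Calabi-Yau quiver Grassmannian of positive dimension. Thus full exceptional collections detect the representation type of $Q$ (Theorem \ref{thm: type}).

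More precisely, we replace $\Gr_e(M)$ by a Landau-Ginzburg model on a moduli space of framed representations, and move the stability parameter in the direction of the canonical class. At each wall the category breaks into categories of the same kind (Theorem \ref{thm: wall}), and we repeat the process for each of them. The intermediate models are no longer presented as varieties. What makes the process useful is that we can determine where it ends. After the last wall, stability bounds the sum of the tangent weights at a fixed point from below, while properness of the critical locus bounds it from above. For tame quivers the two bounds meet, and this forces the potential to be a Morse function (Theorem \ref{thm: last}).

Several ingredients come from earlier work. Variation of GIT quotients for Landau-Ginzburg models was developed in \cite{Seg, BFK, HL}. It was combined with the theorem of Isik and Shipman \cite{Isik, Shi} to decompose derived categories of linear sections in \cite{BDFIK}. Following the canonical class to produce exceptional objects is Kawamata's method for toric varieties \cite{Kaw}. The local models of our walls are Grassmannian flips \cite{DS, BCFMV} and their analogues with a loop. For these models the decompositions are due to Toda \cite{Tod1, Tod2}; see also \cite{PT}. We prove the global statement that we need, using Koszul complexes as in those papers and in \cite{SVdB}. The paths which we follow are the broken lines of \cite{GHKK}, which were related to moduli of representations in \cite{Bri, Che}. The last chamber is called the attractor chamber in physics, and our use of an inequality there is in the spirit of \cite{BMP}. Among quiver Grassmannians, exceptional collections were known for towers of Grassmann bundles, such as Craw's quiver flag varieties \cite{Craw}.

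We do not settle the question for arbitrary cellular varieties. We also leave open the case of rigid representations of wild quivers, except for the dimension vectors which are tame in the sense of Definition \ref{def: tame}. For the others, one meets walls along moduli spaces of representations of dimension greater than one, and our arguments do not decompose their derived categories.

\section{Background}

We work over $\CC$. All functors are derived, and all triangulated categories carry their standard enhancements. In a semi-orthogonal decomposition there are no morphisms from right to left. If $\gm$ acts on a stack $\fX$, we write $\Pg\fX$ for the category of perfect complexes on $[\fX/\gm]$.

\subsection{Representations of quivers}

Let $Q$ be a finite quiver without oriented cycles. Its Euler form is
\[
 \langle \beta,\beta'\rangle=\sum_{i}\beta_i\beta'_i-\sum_{\alpha: s\to t}\beta_s\beta'_t,
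\]
and $\langle\dim V,\dim V'\rangle=\dim\Hom(V,V')-\dim\Ext^1(V,V')$.

\begin{definition}\label{def: tame}
A dimension vector $e$ is \newterm{tame} if $\langle\beta,\beta\rangle\geq 0$ for all dimension vectors $\beta\leq e$.
\end{definition}

Every dimension vector of a Dynkin or Euclidean quiver is tame.

Let $M$ have dimension $m$. The tangent space of $\Gr_e(M)$ at $N$ is $\Hom(N,M/N)$. We call $\Gr_e(M)$ \newterm{transverse} if $\Ext^1(N,M/N)=0$ for all of its points $N$.

\begin{lemma}\label{lem: transverse}
If $M$ is rigid, or general of dimension $m$, then $\Gr_e(M)$ is transverse. If $\Ext^1(N,M/N)=0$ for one pair $N\subset M$ of dimensions $e$ and $m$, then $\Gr_e(M')\neq\emptyset$ for all $M'$ of dimension $m$.
\end{lemma}

\begin{proof}
This is standard, see \cite{CR, Sch}. The group $\Ext^1(N,M/N)$ is a quotient of $\Ext^1(M,M)$. It is also the cokernel of the differential of the proper map $(N,M)\mapsto M$, defined on the smooth variety of pairs $N\subset M$. Generic smoothness gives the statement about general $M$.
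\end{proof}

We regard $\theta\in\mathbb R^{Q_0}$ as a linear function on dimension vectors. A representation $V$ is \newterm{$\theta$-semistable} if $\theta(V)=0$ and $\theta(V')\leq0$ for all $V'\subset V$ \cite{King}.

\begin{lemma}\label{lem: stables}
Let $e$ be tame and let $\gamma\leq e$ be primitive. Suppose that the $\beta\leq e$ with $\theta(\beta)=0$ are exactly the multiples of $\gamma$. For $k\gamma\leq e$, let $\fS_k$ be the stack of $\theta$-semistable representations of dimension $k\gamma$.
\begin{enumerate}
\item Every $\theta$-stable representation of dimension at most $e$ has dimension $\gamma$.
\item Suppose that $\fS_1\neq\emptyset$. Then $\ell:=1-\langle\gamma,\gamma\rangle$ is $0$ or $1$. For $R,R'\in\fS_1$, the space $\Ext^1(R,R')$ has dimension $\ell$ if $R\cong R'$, and is zero otherwise. The good moduli space of $\fS_k$ is $\PP^{k\ell}$.
\end{enumerate}
\end{lemma}

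\begin{proof}
The dimension $k\gamma$ of a stable representation is a Schur root. By \cite[Theorem 3.8]{Sch}, $k>1$ would force $\langle\gamma,\gamma\rangle<0$. The statement about $\Ext^1$ follows from Schur's lemma, and it shows that $\ell\geq0$. The moduli space $C$ of $\fS_1$ is smooth, projective and unirational of dimension $\ell\leq1$, so $C\cong\PP^\ell$. The good moduli space of $\fS_k$ is normal, and the direct sum map from $\op{Sym}^kC$ to it is bijective by (1). Hence this map is an isomorphism.
\end{proof}

\subsection{Derived categories of LG models}

Let $X$ be a smooth quasi-projective variety with a $\gm$-action, and let $W$ be a function with $W(tx)=tW(x)$. Let $X_0$ be the derived zero fiber of $W$. We write $\op{D}(X,W)$ for the idempotent completion of
\[
 \dbcoh{[X_0/\gm]}\,/\,\Pg X_0 .
\]
By Euler's identity, all critical points of $W$ lie in $X_0$.

\begin{theorem}\label{thm: isik}
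Let $s$ be a regular section of a vector bundle $\cE$ of positive rank on a smooth variety, with zero scheme $Z(s)$. Let $X$ be the total space of $\cE^\vee$, with $\gm$ scaling the fibers, and let $W$ be the pairing with $s$. Then $\dbcoh{Z(s)}\cong\op{D}(X,W)$.
\end{theorem}

\begin{proof}
See \cite[Theorem 3.6]{Isik}, and also \cite{Shi}.
\end{proof}

\begin{lemma}\label{lem: morse}
The category $\op{D}(X,W)$ vanishes if and only if $W$ has no critical points. If all critical points are non-degenerate, then it is generated by mutually orthogonal exceptional objects, one for each critical point.
\end{lemma}

\begin{proof}
If there are no critical points, then $X_0$ is smooth. If $x$ is critical, then its residue field is not perfect on $X_0$. The closure of the orbit of $x$ is smooth at $x$, so its structure sheaf is not perfect either.

Now suppose that the critical points are non-degenerate, hence isolated and fixed. The category is split-generated by sheaves supported at these points \cite{PV}, and twisting by a character of $\gm$ is an even shift. So the skyscrapers $\cO_x$ are mutually orthogonal split-generators. The graded endomorphism algebra of $\cO_x$ is the Clifford algebra of the Hessian, see \cite{Dyc}. The Hessian pairs the weights $j$ and $1-j$, so the parts of $T_xX$ of even and of odd weight are complementary isotropic graded subspaces. The Clifford algebra is therefore the endomorphism algebra of a graded vector space, and $\cO_x$ is a sum of shifts of one exceptional object.
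\end{proof}

For a $\gm$-variety $B$, \newterm{$B$-linear} will mean linear over $\Pg B$.

\begin{lemma}\label{lem: transfer}
Let $B$ be an affine $\gm$-variety with a function $W$ of weight one. Let $X,Z_1,\ldots,Z_r$ be smooth quasi-projective $\gm$-varieties over $B$, and suppose that there is a semi-orthogonal decomposition
\[
 \Pg X=\langle\Pg Z_1,\ldots,\Pg Z_r\rangle
\]
with $B$-linear embeddings. Let $X'$ and $Z_i'$ be the preimages of an invariant open subset of $B$. Then
\[
 \op{D}(X',W)=\langle\op{D}(Z'_1,W),\ldots,\op{D}(Z'_r,W)\rangle .
\]
\end{lemma}

\begin{proof}
The projection functors are also $B$-linear, and the decomposition restricts to the open subset by base change. Let $K$ be the Koszul algebra of $W$. Then $\dbcoh{[X'_0/\gm]}$ is the category of $K$-modules in $\Pg X'$, and $\Pg X'_0$ is split-generated by the free modules $K\otimes\cF$. Linear functors act on $K$-modules and preserve free modules. The complex of morphisms between two modules $\cF,\cG$ is the totalization of the complexes $\op{RHom}(K^{\otimes n}\otimes\cF,\cG)$. Hence we get a decomposition of $\dbcoh{[X'_0/\gm]}$ whose embeddings and projections preserve perfect complexes. Such a decomposition descends to the quotient, as in \cite[Section 1]{Orl06}, and to its idempotent completion.
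\end{proof}

\subsection{Attracting loci and windows}

Let a reductive group $H$ act on a smooth quasi-projective variety $T$. Let $\lambda$ be a one-parameter subgroup with centralizer $L$ and parabolic subgroup $P$. Let $Z$ be a union of components of $T^\lambda$, and let $A$ be the set of points whose limit under $\lambda(t)$, as $t\to0$, lies in $Z$. There are natural maps
\[
 q:[A/P]\to[Z/L],\qquad \sigma:[Z/L]\to[A/P],\qquad p:[A/P]\to[T/H].
\]

\begin{theorem}\label{thm: HL}
\begin{enumerate}
\item Let $\cF$ be a perfect complex on $[Z/L]$ of $\lambda$-weight $v$. Let $\cG$ be a perfect complex on $[A/P]$ such that $\sigma^*\cG$ has weights at most $v$. Then restriction to the part of weight $v$ gives
\[
 \op{RHom}(q^*\cF,\cG)\cong\op{RHom}(\cF,(\sigma^*\cG)_v).
\]
\item Suppose that $T\setminus T^{\op{ss}}$ has a Kempf-Ness stratification with data $(\lambda_i,Z_i)$. Let $\eta_i$ be the $\lambda_i$-weight along $Z_i$ of the determinant of the conormal bundle of the $i$-th stratum. Then restriction to $[T^{\op{ss}}/H]$ is fully-faithful on the perfect complexes whose weights along $Z_i$ lie in $[0,\eta_i)$ for every $i$.
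\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from the baric decomposition of $[A/P]$ in \cite[Section 3]{HL}. The second is part of \cite[Theorem 2.10]{HL}.
\end{proof}

\section{Landau-Ginzburg models of framed quivers}

In this section we construct full exceptional collections for a class of LG models which is closed under wall-crossing. Quiver Grassmannians will be placed in this class in Section \ref{sec: grass}.

\subsection{Phases and the canonical direction}

Let $\widetilde Q$ be obtained from $Q$ by adding a vertex $\infty$ and any number of arrows $\infty\to i$ and $i\to\infty$ with $i\in Q_0$. We also write $\langle-,-\rangle$ for its Euler form. A \newterm{framed representation} of dimension $e$ is a representation $E$ of $\widetilde Q$ of dimension $d=(e,1)$. These form a vector space $\op{Rep}(e)$, on which $G_e=\prod_{i\in Q_0}\op{GL}(e_i)$ acts. A representation which vanishes at $\infty$ is called \newterm{unframed}.

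We say that $E$ is $\theta$-semistable if $\theta\leq0$ on its unframed subrepresentations and $\theta\geq0$ on its unframed quotients. This is King's condition for the extension of $\theta$ which vanishes on $d$. We call $\theta$ \newterm{generic} for $e$ if $\theta(\beta)\neq0$ for $0\neq\beta\leq e$, and we call the components of the set of generic $\theta$ \newterm{chambers}. For generic $\theta$ the group $G_e$ acts freely on the semistable locus. The quotient $X^\theta(e)$ is smooth and depends only on the chamber of $\theta$.

Let $B$ be the affine space with one coordinate for each nontrivial path from $\infty$ to $\infty$ which does not visit $\infty$ in between. Evaluating these paths gives a map $X^\theta(e)\to B$, which is projective by \cite{King, LP}. We let $\gm$ act by scaling the arrows which leave $\infty$. It acts on $B$ by scaling. Fix a linear function $W$ on $B$. Then each $(X^\theta(e),W)$ is an LG model. Its critical locus is $\gm$-invariant, so it is proper exactly when it lies over $0\in B$.

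\begin{theorem}\label{thm: LG}
Let $e$ be tame and $\theta$ generic. If the critical locus of $W$ on $X^\theta(e)$ is proper, then $\op{D}(X^\theta(e),W)$ has a full exceptional collection.
\end{theorem}

We will deduce this from two results about the \newterm{canonical direction}
\[
 \kappa=\kappa_e:=\langle-,d\rangle-\langle d,-\rangle .
\]
The first describes what happens when $\theta$ crosses a wall in this direction.

\begin{theorem}\label{thm: wall}
Let $e,\gamma,\theta$ be as in Lemma \ref{lem: stables}, and assume that $\mu:=|\kappa_e(\gamma)|$ is not zero. Put $\theta^\pm=\theta\pm\epsilon\kappa_e$ for small $\epsilon>0$. If $\fS_1=\emptyset$, then $X^{\theta^-}(e)=X^{\theta^+}(e)$. Otherwise, $\Pg X^{\theta^-}(e)$ has a $B$-linear semi-orthogonal decomposition which consists of $c_k$ copies of $\Pg X^{\theta^+}(e-k\gamma)$ for each $k\geq0$ with $k\gamma\leq e$, where
\[
 \sum_kc_kz^k=
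 \begin{cases}
 (1+z)^\mu&\text{if }\ell=0,\\
 (1-z)^{-2\mu}&\text{if }\ell=1.
 \end{cases}
\]
\end{theorem}

The second describes the phase which is reached after all the walls are crossed.

\begin{theorem}\label{thm: last}
Let $\theta$ be generic, and suppose that the closure of its chamber contains $\kappa_e$. Assume that $\langle e,e\rangle\geq0$ and that the critical locus of $W$ on $X^\theta(e)$ is proper. Then all critical points are non-degenerate. If $\langle e,e\rangle>0$, there are none.
\end{theorem}

These are proven in the next two subsections.

\begin{proof}[Proof of Theorem \ref{thm: LG}]
We use induction on $\sum e_i$. After moving $\theta$ within its chamber, we may assume that the ray $\theta+\mathbb R_{\geq0}\kappa_e$ meets the hyperplanes $\beta^\perp$, $0\neq\beta\leq e$, one at a time. We use a second induction on the number of intersection points. If there are none, then $\kappa_e$ lies in the closure of the chamber of $\theta$, and we conclude by Theorem \ref{thm: last} and Lemma \ref{lem: morse}.

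Otherwise, apply Theorem \ref{thm: wall} at the first intersection point. By Lemma \ref{lem: transfer}, $\op{D}(X^\theta(e),W)$ has a semi-orthogonal decomposition into categories $\op{D}(X^{\theta^+}(e-k\gamma),W)$. The same holds over $B\setminus\{0\}$, where the whole category vanishes. By Lemma \ref{lem: morse}, every model which occurs has no critical points over $B\setminus\{0\}$, so its critical locus is proper. The components with $k>0$ have full exceptional collections by the first induction, and the component with $k=0$ has one by the second.
\end{proof}

\subsection{Crossing a wall}

We now prove Theorem \ref{thm: wall}. Passing to dual representations of the opposite quiver changes the signs of $\theta$ and $\kappa$, so we may assume that $\kappa(\gamma)>0$. This also exchanges the arrows into and out of $\infty$, which is harmless, since scaling either set gives the same action up to the center of $G_e$.

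Let $\fX=\fX(e)$ be the stack of $\theta$-semistable framed representations. Then $X^+=X^{\theta^+}(e)$ is the open substack of those $E$ which have no subrepresentation in any $\fS_k$, $k>0$. Similarly, $X^-=X^{\theta^-}(e)$ consists of those which have no such quotient. If $\fS_1=\emptyset$, then both equal $\fX$ by Lemma \ref{lem: stables}. From now on $\fS_1\neq\emptyset$. Put
\[
 a=-\langle d,\gamma\rangle,\qquad b=b(e)=-\langle\gamma,d\rangle,\qquad\text{so that }\mu=a-b .
\]
Let $\cV=\bigoplus\cV_i$ be the tautological bundle. Choose integers $u_i$ with $\sum u_i\gamma_i=1$ and put $\cL=\bigotimes(\det\cV_i)^{u_i}$. This line bundle is defined on both $\fX$ and $\fS_k$.

We first recall the local structure of $\fX$. A closed point $x$ is a representation
\[
 E=F\oplus\bigoplus_jR_j\otimes U_j,
\]
where $F$ is framed and stable, the $R_j\in\fS_1$ are distinct, and the $U_j$ are vector spaces. Put $n_j=\dim U_j$ and $n=\sum n_j$. If $\ell=0$, there is at most one index $j$. The stabilizer of $x$ is $H=\prod\op{GL}(U_j)$, and it acts on the fiber of $\cL$ by $\prod\det U_j$. By Lemma \ref{lem: stables} and the Euler form, the normal space to the orbit is
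\[
 T=\Ext^1(E,E)=T_0\oplus\bigoplus_j\Big(\Hom(\CC^{a'},U_j)\oplus\Hom(U_j,\CC^{b'})\oplus\op{End}(U_j)^{\oplus\ell}\Big),
\]
where $H$ acts trivially on $T_0$, and
\[
 a'=a+n(1-\ell),\qquad b'=b+n(1-\ell).
\]
Let $Y$ be the good moduli space of $\fX$. By Luna's slice theorem \cite{Luna}, there is a common affine \'etale neighborhood $Y'$ of $x\in Y$ and $0\in T/\!\!/H$ over which $\fX$ and $[T/H]$ become isomorphic. We call this the \newterm{local model} at $x$, and we allow $Y'$ to shrink.

The irreducible representations $V_\chi$ of $H$ are indexed by dominant weights $\chi\in\mathbb Z^n$. We use the same symbol for the associated vector bundles. Taking a minimal resolution shows that, on the local model, a perfect complex is built by shifts and cones from the $V_\chi$ which occur in its derived fiber at $x$.

\begin{definition}
For $w\in\mathbb Z$, the \newterm{window} $\cW_w=\cW_w(e)\subset\Pg\fX$ consists of the complexes such that, for every closed point $x$ and every $V_\chi$ in the derived fiber at $x$, all entries of $\chi$ lie in $[0,w]$.
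\end{definition}

We will compare $\cW_w$ with $\cW_{w-1}$. In what follows, $k\geq1$ satisfies $k\gamma\leq e$, and \emph{if $\ell=0$ we only allow $k=1$}. Put $\cT_0=\cW_{w-1}$. If $\ell=0$, put $\cT_1=\cW_w$. If $\ell=1$, let $\cT_k\subset\cW_w$ be defined by the further condition that at most $k$ entries of each $\chi$ equal $w$.

Let $\fE_k$ be the stack of pairs $S\subset E$ with $E\in\fX$ and $S\in\fS_k$, and put $\fZ_k=\fS_k\times\fX(e-k\gamma)$. These are the stacks $[A/P]$ and $[Z/L]$ for the one-parameter subgroup $\lambda$ of $G_e$ which has weight one on a subspace of dimension $k\gamma$ and weight zero on a complement. So we have maps
\[
 q:\fE_k\to\fZ_k,\qquad\sigma:\fZ_k\to\fE_k,\qquad p:\fE_k\to\fX .
\]
They are $\gm$-equivariant and defined over $B$, and $p$ is projective. Let $p_\sharp=p_*(-\otimes\omega_p)[\dim p]$ be the left adjoint of $p^*$. We define
\[
 \Upsilon_k=p_\sharp q^*,\qquad \Psi_k=(\sigma^*p^*(-))_{kw}.
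\]
A closed point of $\fZ_k$ is a decomposition of a closed point of $\fX$, and its stabilizer is a Levi subgroup of $H$. Let $\cA_k\subset\Pg\fZ_k$ consist of the complexes whose weights at all closed points have every entry equal to $w$ on the factor $\fS_k$, and entries in $[0,w-\ell]$ on the other factor.

\begin{lemma}\label{lem: A}
The category $\cA_k$ has a $B$-linear semi-orthogonal decomposition into $k\ell+1$ copies of $\cW_{w-\ell}(e-k\gamma)$.
\end{lemma}

\begin{proof}
Consider $\varpi:\fZ_k\to\PP^{k\ell}\times\fX(e-k\gamma)$. Since $\varpi_*\cO=\cO$, the functor $\varpi^*$ is fully-faithful. Twist an object of $\cA_k$ by the line bundle $\cL^{-w}$ from $\fS_k$. The result is locally built from bundles pulled back along $\varpi$, so the counit $\varpi^*\varpi_*\to\op{id}$ is an isomorphism on it. Thus $\cA_k$ is the category of complexes on $\PP^{k\ell}\times\fX(e-k\gamma)$ which satisfy the window condition on the second factor. Now apply Beilinson's decomposition of $\PP^{k\ell}$.
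\end{proof}

The stacks $\fZ_k$ and $\fE_k$ are open and closed in the stacks of maps from $B\gm$ and from $[\mathbb A^1/\gm]$ to $\fX$, where they are singled out by the weights of $\cV$. The formation of these mapping stacks commutes with base change along $Y'\to Y$. The fiber of $\cV$ at $x$ is the sum of a trivial representation and of $\sum\gamma_i$ copies of $\bigoplus U_j$. It follows that, on the local model, both stacks are disjoint unions over the tuples $\mathbf k=(k_j)$ with $0\leq k_j\leq n_j$ and $\sum k_j=k$. The piece of $\fZ_k$ is $[T^{\lambda}/L]$, where $\lambda=\lambda_{\mathbf k}$ scales the first $k_j$ coordinates of each $U_j$. The piece of $\fE_k$ is the quotient by $H$ of the zero locus of the tautological regular section of
\[
 \cN=\bigoplus_j\Hom\big(S_j,\ \CC^{b'}\oplus(U_j/S_j)^{\oplus\ell}\big)
 \qquad\text{on}\qquad T\times\prod_j\Gr(k_j,U_j).
\]
Here $S_j\subset U_j$ is the universal subspace.

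Call a dominant weight $\chi$ \newterm{of type $\mathbf k$} if, for each $j$, the first $k_j$ entries of its $j$-th block equal $w$ and the others lie in $[0,w-\ell]$. Let $V^L_\chi$ be the irreducible representation of $L$ with this highest weight. The map $T^\lambda/\!\!/L\to T/\!\!/H$ is finite and only the origin lies over the origin. Hence, on the local model, every object of $\cA_k$ is built from the bundles $V^L_\chi$.

\begin{lemma}\label{lem: koszul}
Assume that $w>b-\ell$, and let $\chi$ be of type $\mathbf k$. Then $w\geq0$ and $\Psi_kV_\chi=V^L_\chi$. The cone of the natural map $\Upsilon_kV^L_\chi\to V_\chi$ is built from bundles $V_\psi$ such that all entries of $\psi$ lie in $[0,w]$ and fewer than $k$ of them equal $w$.
\end{lemma}

\begin{proof}
If $n>k$, then $w\geq0$ because $[0,w-\ell]$ is not empty. If $n=k$, then $w\geq b+1-\ell=b'\geq0$. The representation $V^L_\chi$ is the part of $V_\chi$ of highest $\lambda_{\mathbf k}$-weight, and this weight is $kw$. For any other tuple with sum $k$, all weights are smaller than $kw$. This computes $\Psi_kV_\chi$.

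Let $\pi$ be the projection from $T\times\prod\Gr(k_j,U_j)$ to $T$, and regard $V^L_\chi$ as a homogeneous bundle. The Koszul resolution shows that $\Upsilon_kV^L_\chi$ is built from the complexes $\pi_\sharp(V^L_\chi\otimes\Lambda^i\cN)[-i]$. The natural map is the projection to the term with $i=0$, which is $V_\chi$. It remains to bound the terms with $i>0$.

The highest weights of $V^L_\chi\otimes\Lambda^i\cN$ have the form $\nu=\chi+\xi$, where $\xi$ is a weight of $\Lambda^i\cN$. We have $\xi\neq0$, because $\cN$ has $\lambda$-weight $-1$. We work in one block at a time and drop the index $j$ from $n_j$ and $k_j$. Put $\rho=(n-1,\ldots,1,0)$ and $y=\nu+\rho$. By the Borel-Weil-Bott theorem, $\nu$ contributes nothing if $y$ has a repeated entry. Otherwise it contributes a shift of $V_\psi$, where $\psi+\rho$ is the decreasing rearrangement of $y$.

Suppose that $\ell=0$, so $k=1$. Then $y_1=w+n-1-\beta$ with $1\leq\beta\leq b'=b+n$, and $y_r=\chi_r+n-r$ for $r>1$. Since $w>b$, all entries of $y$ lie in $[0,w+n-2]$. So all entries of $\psi$ lie in $[0,w-1]$.

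Suppose that $\ell=1$. For $i\leq k<r$ we have
\[
 \nu_i=w-\beta_i-\sum_{r'>k}\varepsilon_{ir'},\qquad
 \nu_r=\chi_r+\sum_{i'\leq k}\varepsilon_{i'r},
\]
with $0\leq\beta_i\leq b\leq w$, $\varepsilon_{ir}\in\{0,1\}$ and $0\leq\chi_r\leq w-1$. Hence all entries of $y$ lie in $[0,w+n-1]$, and those of $\psi$ lie in $[0,w]$. If at least $k$ entries of $\psi$ equal $w$, then there is a set $I$ of $k$ indices with
\[
 \sum_{i\in I}y_i=kw+\rho_1+\cdots+\rho_k .
\]
Let $h$ be the number of indices in $I$ which exceed $k$. Only the $h^2$ numbers $\varepsilon_{ir}$ with $i\notin I$ and $r\in I$ contribute positively to the sum, so
\[
 \sum_{i\in I}\nu_i\leq kw-h+h^2,\qquad
 \sum_{i\in I}\rho_i\leq\rho_1+\cdots+\rho_k-h^2 .
\]
Thus $h=0$, and then all $\beta_i$ and $\varepsilon_{ir}$ vanish. So a block of $\psi$ has fewer than $k_j$ entries equal to $w$ unless $\xi$ vanishes in that block, in which case it has exactly $k_j$. Since $\xi\neq0$, the lemma follows.
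\end{proof}

\begin{proposition}\label{prop: step}
If $w>b-\ell$, then $\Upsilon_k$ is fully-faithful on $\cA_k$ and
\[
 \cT_k=\langle\cT_{k-1},\Upsilon_k\cA_k\rangle .
\]
\end{proposition}

\begin{proof}
By the definitions, $\Psi_k$ sends $\cT_k$ to $\cA_k$ and annihilates $\cT_{k-1}$. By Lemma \ref{lem: koszul}, applied at every closed point, $\Upsilon_k$ sends $\cA_k$ to $\cT_k$. Objects of $\cT_k$ have $\lambda$-weights at most $kw$. Theorem \ref{thm: HL}(1) therefore shows that $\Upsilon_k:\cA_k\to\cT_k$ is left adjoint to $\Psi_k$. The same adjunction holds on the local models, compatibly with base change, so we may study its unit and counit there.

By Lemma \ref{lem: koszul}, the cone of the counit $\Upsilon_k\Psi_k\cG\to\cG$ lies in $\cT_{k-1}$ for every $\cG\in\cT_k$. The lemma also shows that $\Psi_k$ sends the counit of $V_\chi$ to an isomorphism. By the triangle identity, the unit is an isomorphism on $\Psi_kV_\chi=V^L_\chi$, hence on all of $\cA_k$. So $\Upsilon_k$ is fully-faithful. Finally, $\op{RHom}(\Upsilon_k\cA_k,\cT_{k-1})=0$ by adjunction.
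\end{proof}

\begin{proposition}\label{prop: ends}
Restriction gives equivalences
\[
 \cW_{b-\ell}\cong\Pg X^+,\qquad\cW_{a-\ell}\cong\Pg X^- .
\]
\end{proposition}

\begin{proof}
Put $w=b-\ell$. Full faithfulness of the first functor can be checked on the local models. If $n=0$, there is nothing to prove. If $n>0$ and $w<0$, the objects of $\cW_w$ vanish on the local model. So let $w\geq0$.

The complement of $X^+$ is the union of the images of the stacks of pairs $S\subset E$, for all $k>0$. Each point of $T$ determines a largest subspace $\bigoplus S_j\subset\bigoplus U_j$ which is killed by the maps to $\CC^{b'}$ and preserved by the endomorphisms, and the complement of $X^+$ is the locus where this subspace is nonzero. Its Kempf-Ness strata are given by $\mathbf k=(\dim S_j)$, with one-parameter subgroups $\lambda_{\mathbf k}$. Here $k=\sum k_j$ is unrestricted, even if $\ell=0$. We have
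\[
 \eta_{\mathbf k}=kb'+(\ell-1)\sum_jk_j(n_j-k_j)=kb+(1-\ell)k^2>kw .
\]
The $\lambda_{\mathbf k}$-weights of the bundles $V_\chi$ allowed in $\cW_w$ lie in $[0,kw]$. So Theorem \ref{thm: HL}(2) applies.

The essential image is thick, because $\cW_w$ is idempotent complete. The objects of $\Upsilon_k\cA_k$ vanish on $X^+$. By Proposition \ref{prop: step}, the image therefore contains the restriction of $\cW_{w'}$ for every $w'\geq w$. Choose a character of $G_e$ which defines a very ample line bundle $\cO(1)$ on $X^+$. At every closed point of $\fX$, all entries of the weight of this character equal one fixed integer. Hence, for large $r$ and $w'$, the bundle
\[
 \cL^r\otimes\bigoplus_{i=0}^{\dim X^+}\cO(i)
\]
lies in $\cW_{w'}$. It split-generates the perfect complexes on $X^+$ by \cite[Theorem 4]{Orl09}, so its twists by the characters of $\gm$ split-generate $\Pg X^+$. This proves the first equivalence.

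This argument did not use the sign of $a-b$. Passing to dual representations exchanges $a$ with $b$, $X^+$ with $X^-$, and $U_j$ with $U_j^\vee$. So the complexes whose weights have entries in $[\ell-a,0]$ restrict equivalently to $\Pg X^-$. Twisting by $\cL^{a-\ell}$ gives the second equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: wall}]
For $e'=e-k\gamma$ and $j\geq0$, put $\cW^j(e')=\cW_{b(e')-\ell+j}(e')$. We have $b(e'-k\gamma)=b(e')+k(1-\ell)$. By Proposition \ref{prop: step} and Lemma \ref{lem: A}, for $j>0$ the category $\cW^j(e')$ has a $B$-linear semi-orthogonal decomposition into
\begin{itemize}
\item one copy each of $\cW^{j-1}(e')$ and $\cW^{j-1}(e'-\gamma)$, if $\ell=0$;
\item $k+1$ copies of $\cW^{j-1}(e'-k\gamma)$ for each $k\geq0$, if $\ell=1$.
\end{itemize}
Terms whose dimension vector has a negative entry are omitted. By Proposition \ref{prop: ends}, $\cW^\mu(e)\cong\Pg X^{\theta^-}(e)$ and $\cW^0(e')\cong\Pg X^{\theta^+}(e')$. Applying the decomposition $\mu$ times proves the theorem.
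\end{proof}

\subsection{The last phase}

Write $X=X^\theta(e)$ and $D=\dim X$. For a fixed point $x$ of $\gm$, let $w_1\geq\cdots\geq w_D$ be the weights of $T_xX$. We bound their sum in two ways.

\begin{lemma}\label{lem: lower}
If $\kappa$ lies in the closure of the chamber of $\theta$, then at every fixed point
\[
 2\sum_iw_i\geq D+\langle e,e\rangle .
\]
\end{lemma}

\begin{proof}
The action on $X$ is induced by scaling each arrow $\alpha$ with a weight $r_\alpha$, and there are two choices of such weights. We may take $r_\alpha=1$ on the arrows out of $\infty$ and zero elsewhere, or $r_\alpha=1$ on the arrows into $\infty$ and zero elsewhere. Fix one of these choices.

Let $E$ represent $x$. Since $G_e$ acts freely, scaling $E$ agrees with the action of a one-parameter subgroup of $G_e$. This gives a grading $E=\bigoplus E^k$ in which each arrow $\alpha$ has degree $r_\alpha$. Put $\dot d=\sum k\dim E^k$. The tangent space $T_xX$ is the cokernel of the injection $\op{Lie}G_e\to\op{Rep}(e)$. The weights of $\op{Lie}G_e$ sum to zero. For $\alpha:s\to t$, a map $E_s\to E_t$ of degree $k$ has weight $r_\alpha-k$. Therefore
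\[
 \sum_iw_i=\sum_{\alpha:s\to t}\big(r_\alpha d_sd_t-d_s\dot d_t+\dot d_sd_t\big)
 =\sum_{\alpha:s\to t}r_\alpha d_sd_t-\kappa(\dot d).
\]
By assumption $E$ is $\kappa$-semistable, and $\kappa(d)=0$. So $\kappa\leq0$ on all subrepresentations of $E$. Each $E^{\geq k}$ is a subrepresentation, and $\dot d$ differs from a sum of their dimension vectors by a multiple of $d$. Hence $\kappa(\dot d)\leq0$.

Adding the resulting inequalities for the two choices of weights, we see that $2\sum w_i$ is at least the sum of $d_sd_t$ over all arrows incident to $\infty$. This sum equals $D+\langle e,e\rangle$.
\end{proof}

\begin{lemma}\label{lem: upper}
Let $x$ be a fixed critical point of $W$. Suppose that there is no other critical point $x'$ with $\lim_{t\to0}tx'=x$. Then $2\sum_iw_i\leq D$, and equality implies that $x$ is non-degenerate.
\end{lemma}

\begin{proof}
Choose homogeneous \'etale coordinates $y_1,\ldots,y_D$ of degrees $w_1,\ldots,w_D$, vanishing at $x$, on an invariant neighborhood of $x$. The points which tend to $x$ form an affine space $A$, whose coordinates are the $y_i$ of positive degree. The restriction $f_i$ of $\partial W/\partial y_i$ to $A$ is a homogeneous polynomial of degree $1-w_i$ without constant term. By assumption, the origin is the only common zero of the $f_i$.

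Suppose that $w_j>0$. At least $j$ of the $f_i$ are nonzero on the subspace of $A$ with coordinates $y_1,\ldots,y_j$, and each of these has degree at least $w_j$. So $1-w_i\geq w_j$ for at least $j$ indices $i$, which means that
\begin{equation}\label{eq: pair}
 w_j+w_{D+1-j}\leq1 .
\end{equation}
This inequality is symmetric in its two terms, and it is trivial if neither is positive. So it holds for all $j$. Summing over $j$ gives $2\sum w_i\leq D$.

If $2\sum w_i=D$, then \eqref{eq: pair} is an equality for all $j$. So exactly half of the weights are positive, and the polynomials $f_i$ with $w_i\leq0$ have the same degrees as the coordinates of $A$. The other $f_i$ vanish. The former are thus a regular sequence, and the quotient by them has Hilbert series $1$. Hence they generate the maximal ideal of the origin. This says that the Hessian pairs the positive part of $T_xX$ perfectly with the non-positive part. Both parts are isotropic for reasons of weight, so the Hessian is non-degenerate.
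\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: last}]
Let $Z$ be a connected component of the critical locus. It is projective and invariant. Embed it equivariantly in the space of lines in a representation of $\gm$, and choose a fixed point $x\in Z$ whose line has the largest weight. If a point $x'\neq x$ of $Z$ tended to $x$ as $t\to0$, then its limit as $t\to\infty$ would be a fixed point of $Z$ of larger weight. So Lemma \ref{lem: upper} applies to $x$. Together with Lemma \ref{lem: lower}, it gives
\[
 D+\langle e,e\rangle\leq2\sum_iw_i\leq D .
\]
Hence $\langle e,e\rangle=0$ and $x$ is non-degenerate. In particular $x$ is isolated, so $Z=\{x\}$.
\end{proof}

\subsection{A first example: Grassmannians}

Let $Q$ have one vertex, with $m>0$ arrows to $\infty$ and none from $\infty$. Then $B$ is a point and $\kappa=-m$. For $\theta>0$ we have $X^\theta(e)=\Gr(e,m)$. For $\theta<0$ the space $X^\theta(e)$ is a point if $e=0$, and is empty otherwise. There is one wall, with $\ell=0$ and $\mu=m$. Theorem \ref{thm: wall} produces $\binom me$ exceptional objects, and the window of Proposition \ref{prop: ends} is generated by Kapranov's bundles \cite{Kap}.

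\begin{remark}
If $Q$ is Dynkin, then only walls with $\ell=0$ occur, and by Theorem \ref{thm: last} every branch of the induction which contributes an object ends at $e=0$. The length of the collection is then a sum of products of binomial coefficients. If $Q$ is Euclidean, a branch may also end at a positive multiple of the null root.
\end{remark}

\section{Exceptional collections on quiver Grassmannians}\label{sec: grass}

We now return to the varieties $\Gr_e(M)$.

\begin{stheorem}\label{thm: main}
Let $Q$ be an acyclic quiver and let $e$ be a tame dimension vector. If $\Gr_e(M)$ is transverse, then $\dbcoh{\Gr_e(M)}$ has a full exceptional collection. In particular, this holds for every $e$ if $Q$ is Dynkin or Euclidean and $M$ is rigid or general.
\end{stheorem}

\begin{proof}
Let $m=\dim M$. Form $\widetilde Q$ by adding $m_i$ arrows $i\to\infty$ for each vertex $i$, and $m_t$ arrows $\infty\to s$ for each arrow $\alpha:s\to t$. A framed representation then consists of a representation $V$ of $Q$ and linear maps
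\[
 \varphi_i:V_i\to M_i,\qquad p_\alpha:M_t\to V_s .
\]
The function
\[
 W=\sum_{\alpha:s\to t}\op{tr}\big(p_\alpha(M_\alpha\varphi_s-\varphi_tV_\alpha)\big)
\]
is pulled back from a linear function on $B$.

Take $\theta=(1,\ldots,1)$. A framed representation is semistable exactly when no nonzero subrepresentation of $V$ is killed by all $\varphi_i$. This condition does not involve the $p_\alpha$. The pairs $(V,\varphi)$ which satisfy it form a smooth projective variety $P$ of dimension $\sum e_im_i-\langle e,e\rangle$, and $X^\theta(e)$ is the total space of the dual of
\[
 \cE=\bigoplus_{\alpha:s\to t}\Hom(\cV_s,M_t)
\]
over $P$. The function $W$ is the pairing with the section $s=(M_\alpha\varphi_s-\varphi_tV_\alpha)_\alpha$ of $\cE$.

The section $s$ vanishes exactly when $\varphi:V\to M$ is a morphism of representations. Its kernel is then a subrepresentation, so semistability means that $\varphi$ is injective. The same holds in families, so $Z(s)=\Gr_e(M)$ as schemes. By transversality, its tangent spaces have dimension
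\[
 \langle e,m-e\rangle=\dim P-\op{rk}\cE .
\]
Thus $s$ is transverse to the zero section. It follows that the critical locus of $W$ is the copy of $\Gr_e(M)$ in the zero section of $X^\theta(e)$, which is proper.

If $\cE\neq0$, then $\dbcoh{\Gr_e(M)}\cong\op{D}(X^\theta(e),W)$ by Theorem \ref{thm: isik}, and we apply Theorem \ref{thm: LG}. If $\cE=0$, then $\Gr_e(M)=\prod\Gr(e_i,M_i)$, and we apply \cite{Kap}. The last statement follows from Lemma \ref{lem: transverse}.
\end{proof}

For general representations, the restriction on the quiver cannot be removed.

\begin{stheorem}\label{thm: type}
A connected acyclic quiver $Q$ is Dynkin or Euclidean if and only if, for all $e$ and $m$, the variety $\Gr_e(M)$ has a full exceptional collection when $M$ is general of dimension $m$.
\end{stheorem}

\begin{proof}
One direction is Theorem \ref{thm: main}. Suppose that $Q$ is neither Dynkin nor Euclidean. Then it has a Schur root $e$ with $\langle e,e\rangle<0$ \cite{Kac}. A general representation of dimension $e$ is stable for some $\theta$ by \cite[Theorem 6.1]{Sch}, and the moduli space has positive dimension. Choose two non-isomorphic stable representations $N,N'$ of dimension $e$. They are not projective. Let $\tau$ be the Auslander-Reiten translation, and put $m=e+\dim\tau N'$. The Auslander-Reiten formulas give
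\[
 \Ext^1(N,\tau N')\cong\Hom(N',N)^\vee=0,\qquad
 \langle-,m\rangle=\langle-,e\rangle-\langle e,-\rangle .
\]
Apply Lemma \ref{lem: transverse} to $N\subset N\oplus\tau N'$. For general $M$ of dimension $m$, the variety $\Gr_e(M)$ is nonempty and transverse, of dimension $\langle e,m-e\rangle=-\langle e,e\rangle>0$.

Its tangent bundle is the kernel of the surjection
\[
 \bigoplus_i\Hom(\cV_i,M_i/\cV_i)\longrightarrow\bigoplus_{\alpha:s\to t}\Hom(\cV_s,M_t/\cV_t).
\]
Let $\epsilon_i$ be the $i$-th coordinate vector. Taking determinants, we find that the anticanonical bundle is $\bigotimes(\det\cV_i)^{c_i}$ with
\[
 c_i=\langle\epsilon_i,e\rangle-\langle e,\epsilon_i\rangle-\langle\epsilon_i,m\rangle=0 .
\]
By Serre duality, a smooth projective variety of positive dimension with trivial canonical bundle has no exceptional objects.
\end{proof}

We end with a classical family of examples, the Quot schemes studied by Str\o mme \cite{Str}.

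\begin{scorollary}
The Quot scheme of quotients of $\cO_{\PP^1}^{\oplus n}$ of any given rank and degree has a full exceptional collection.
\end{scorollary}

\begin{proof}
The tilting bundle $\cO(1-r)\oplus\cO(-r)$ identifies $\dbcoh{\PP^1}$ with the derived category of the Kronecker quiver. For large $r$, it sends every sequence
\[
 0\to S\to\cO^{\oplus n}\to F\to0
\]
in the Quot scheme to an exact sequence of representations $0\to N\to M\to M/N\to0$, where $M$ is rigid and $N$ has a fixed dimension $e$. The Quot scheme is smooth, because $\Ext^1(S,F)=\Ext^1(N,M/N)=0$. The resulting morphism to $\Gr_e(M)$ is injective, and its differential is the isomorphism $\Hom(S,F)\cong\Hom(N,M/N)$. It therefore identifies the Quot scheme with a union of connected components of $\Gr_e(M)$. Each exceptional object is supported on a single component, so Theorem \ref{thm: main} gives the result.
\end{proof}

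\begin{thebibliography}{BCFMV}

\bibitem[BCFMV]{BCFMV} M. Ballard, N. Chidambaram, D. Favero, P. McFaddin, R. Vandermolen, \emph{Kernels for Grassmann flops}, J. Math. Pures Appl. 147 (2021).

\bibitem[BDFIK]{BDFIK} M. Ballard, D. Deliu, D. Favero, M. U. Isik, L. Katzarkov, \emph{Homological projective duality via variation of geometric invariant theory quotients}, J. Eur. Math. Soc. 19 (2017).

\bibitem[BFK]{BFK} M. Ballard, D. Favero, L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).

\bibitem[BMP]{BMP} G. Beaujard, J. Manschot, B. Pioline, \emph{Vafa-Witten invariants from exceptional collections}, Comm. Math. Phys. 385 (2021).

\bibitem[Bri]{Bri} T. Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. 4 (2017).

\bibitem[CC]{CC} P. Caldero, F. Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. 81 (2006).

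\bibitem[CK]{CK} P. Caldero, B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).

\bibitem[CR]{CR} P. Caldero, M. Reineke, \emph{On the quiver Grassmannian in the acyclic case}, J. Pure Appl. Algebra 212 (2008).

\bibitem[CEFR]{CEFR} G. Cerulli Irelli, F. Esposito, H. Franzen, M. Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. 379 (2021).

\bibitem[Che]{Che} M.-W. Cheung, \emph{Theta functions and quiver Grassmannians}, preprint, 2019.

\bibitem[Cra]{Craw} A. Craw, \emph{Quiver flag varieties and multigraded linear series}, Duke Math. J. 156 (2011).

\bibitem[DS]{DS} W. Donovan, E. Segal, \emph{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math. 150 (2014).

\bibitem[Dyc]{Dyc} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).

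\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem[Isi]{Isik} M. U. Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).

\bibitem[Kap]{Kap} M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).

\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. 54 (2006).

\bibitem[Kin]{King} A. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).

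\bibitem[LP]{LP} L. Le Bruyn, C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).

\bibitem[Lun]{Luna} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[Orl1]{Orl06} D. Orlov, \emph{Triangulated categories of singularities and equivalences between Landau-Ginzburg models}, Sb. Math. 197 (2006).

\bibitem[Orl2]{Orl09} D. Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. 9 (2009).

\bibitem[PT]{PT} T. P\u{a}durariu, Y. Toda, \emph{The categorical DT/PT correspondence and quasi-BPS categories for local curves}, preprint, 2022.

\bibitem[PV]{PV} A. Polishchuk, A. Vaintrob, \emph{Matrix factorizations and singularity categories for stacks}, Ann. Inst. Fourier 61 (2011).

\bibitem[Rei]{Rei} M. Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory 16 (2013).

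\bibitem[SvdK]{SvdK} A. Samokhin, W. van der Kallen, \emph{Highest weight category structures on $\mathrm{Rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb Z$}, preprint, 2024.

\bibitem[Sch]{Sch} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem[Seg]{Seg} E. Segal, \emph{Equivalences between GIT quotients of Landau-Ginzburg B-models}, Comm. Math. Phys. 304 (2011).

\bibitem[Shi]{Shi} I. Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. 148 (2012).

\bibitem[\v{S}VdB]{SVdB} \v{S}. \v{S}penko, M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

\bibitem[Str]{Str} S. A. Str\o mme, \emph{On parametrized rational curves in Grassmann varieties}, in: Space curves, Lecture Notes in Math. 1266, Springer, 1987.

\bibitem[Tod1]{Tod1} Y. Toda, \emph{Categorical wall-crossing formula for Donaldson-Thomas theory on the resolved conifold}, Geom. Topol. 28 (2024).

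\bibitem[Tod2]{Tod2} Y. Toda, \emph{Derived categories of Quot schemes of zero-dimensional quotients on curves}, preprint, 2022.

\end{thebibliography}

\end{document}
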